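# Exact stress asymptotics for a rigid particle approaching the boundary in two-dimensional Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A force-free rigid particle lies at distance ε from the wall in a planar Stokes flow. For arbitrary shapes with nondegenerate contact, and arbitrary boundary data that are smooth near the contact, we determine the singular part of the velocity gradient up to a bounded remainder. We also determine the leading term of the pressure. Both are explicit in four linear functionals of the data, and these functionals are linearly independent for every geometry. The gradient blows up, at the exact rate $\varepsilon^{-1/2}$, if and only if one of them is nonzero. We also obtain sharp rates for all higher derivatives, for contact of any finite order, and for $C^{1,\alpha}$ data. For two particles, we show that the higher-derivative rates of Dong, Li, Teng and Zhang are optimal.

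## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb R^2$ be a bounded connected $C^3$ domain. Let $K\subset D$ be a simply connected $C^3$ domain with $\overline K\cap\partial D=\{0\}$. Neither needs to be convex. Near the origin, $D=\{y>h(x)\}$ and $K=\{y>h_1(x)\}$, where $h(0)=h'(0)=0$ and
$$h_1-h=\kappa_0x^m+O(|x|^{m+1}),\qquad \kappa_0>0,\quad m\ge2\text{ even}.$$
Put $\kappa=h''(0)/2$, $\kappa_1=h_1''(0)/2$, $K_\varepsilon=K+(0,\varepsilon)$ and $\Omega_\varepsilon=D\setminus\overline{K_\varepsilon}$. With the viscosity normalized to 1, the flow $u\in H^1(D)$ solves
$$
\begin{gathered}
\Delta u=\nabla p,\quad \operatorname{div}u=0\ \text{ in }\Omega_\varepsilon,\qquad e(u)=0\ \text{ in }K_\varepsilon,\qquad u=\varphi\ \text{ on }\partial D,\\
\int_{\partial K_\varepsilon}(2e(u)-pI)\nu\cdot r=0\quad\text{for every rigid motion } r.
\end{gathered}\tag{1.1}
$$
Here $e(u)$ is the symmetric gradient, $\varphi\in C^{1,\alpha}(\partial D)$ with $0<\alpha<1$, and $\int_{\partial D}\varphi\cdot\nu=0$.

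Fix a small $R>0$ and set
$$\delta=\varepsilon+h_1-h,\qquad \delta_0=\varepsilon+\kappa_0x^m,\qquad t=\frac{y-h}{\delta},\qquad N_r=\{|x|<r,\ 0<t<1\}.$$
We normalize $p$ to have mean zero on $\Omega_\varepsilon\setminus N_R$. We write $\varphi(x)=(\varphi_1(x),\varphi_2(x))$ for $\varphi(x,h(x))$. The problem is *locally $C^j$* if $h,h_1,\varphi\in C^j[-2R,2R]$.

Throughout, ε is small. Constants depend on the geometry and on the assumed norms of φ, but not on ε.

### 1.2 Previous results

The best results I know for (1.1) are those of Li, Xu and Zhang [1]. They take $m=2$ and carry out the computations for exactly quadratic $h,h_1$. Their explicit rates concern data that equal $(x^l,0)$ or $(0,x^l)$ near the contact, with $l\ge0$.

- They prove $\|\nabla u\|_\infty\le C\varepsilon^{-1/2}$, except for $(0,x)$, where the bound is $C\varepsilon^{-1}$.
- Their pressure bound is $C\varepsilon^{-1}$ or $C\varepsilon^{-3/2}$, depending on the monomial. It is $C\varepsilon^{-3/2}$ for $(0,x)$ and $(0,x^2)$.
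- Their lower bound for $\nabla u$ assumes that a certain functional is nonzero, and it excludes $(x,0)$, $(0,x)$ and $(0,x^2)$. They give no lower bound for $p$.

The three-dimensional analogue is [2].

For two particles, Ammari, Kang, Kim and Yu [3] found the asymptotics for discs. Li and Xu [4] treated other shapes, and Zhao [5] obtained stress asymptotics for a symmetric parabolic gap. For general shapes, Dong, Li, Teng and Zhang [6, Theorem 1.1] bounded $|\nabla^{n+1}u|+|\nabla^np|$ by $C\varepsilon^{-(n+2)/2}$ for $n\ge1$. They left the optimality of this rate open [6, Remark 1.6]. For prescribed particle velocities, asymptotics in the energy norm are given in [7, 8].

### 1.3 New results

**Theorem 1.** *Let $m=2$ and let the problem be locally $C^3$. Put $\Lambda=1$ if it is locally $C^4$, and $\Lambda=|\log\varepsilon|$ otherwise. Set*
$$\lambda_1=-\varphi_1'(0),\qquad \lambda_3=\frac{\varphi_2''(0)-(\kappa+3\kappa_1)\varphi_1'(0)}{\kappa_0^2}.$$
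*There are two further linear functionals $\lambda_2,\lambda_4$ of φ, independent of ε, such that the following statements hold with*
$$S(x)=\frac{\lambda_1x+\lambda_2\sqrt\varepsilon}{\delta_0},\qquad \Pi(x)=\frac{\lambda_3(\kappa_0x^2-\varepsilon)+\lambda_4\sqrt\varepsilon\,x}{\delta_0^2}.$$

**(a)** *In $N_R$ we have $|\nabla u|\le C\delta_0^{-1/2}$ and $|p|\le C\delta_0^{-1}$. Both are bounded on $\Omega_\varepsilon\setminus N_R$.*

**(b)** *In $N_R$,*
$$\partial_yu_1=S+(t-\tfrac12)\,\delta_0\Pi'+O(\Lambda),\qquad p=\Pi+O(\Lambda\delta_0^{-1/2}).$$
*The other three entries of $\nabla u$ are bounded.*

**(c)** *With the right-hand sides evaluated at $\varepsilon=1$,*
$$\lim_{\varepsilon\to0}\sqrt\varepsilon\,\|\nabla u\|_{L^\infty(\Omega_\varepsilon)}=\sup_{\mathbb R}\big(|S|+\tfrac12\delta_0|\Pi'|\big),\qquad \lim_{\varepsilon\to0}\varepsilon\operatorname*{osc}_{\Omega_\varepsilon}p=\operatorname*{osc}_{\mathbb R}\Pi .$$
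*The first limit is positive exactly when $\lambda=(\lambda_1,\dots,\lambda_4)\ne0$. If $\lambda=0$ and the problem is locally $C^4$, then $\nabla u$ is bounded uniformly in ε.*

**(d)** *The map $\varphi\mapsto\lambda$ is onto $\mathbb R^4$. Moreover, $(\lambda_2,\lambda_4)$ can be given any value by changing φ on any prescribed open arc of $\partial D\setminus\{0\}$.*

**(e)** *If the problem is locally $C^\infty$ and $n\ge1$, then in $N_R$*
$$|\nabla^{n+1}u|+|\nabla^np|\le C_n\delta_0^{-(n+2)/2}.$$
*Both $\partial_x^np$ and $\partial_x^{n-1}\partial_y^2u_1$ equal $\Pi^{(n)}+O(\delta_0^{-(n+1)/2})$. Hence the rate $\varepsilon^{-(n+2)/2}$ is attained whenever $(\lambda_3,\lambda_4)\neq0$.*

In particular, the rates $\varepsilon^{-1}$ for $\nabla u$ and $\varepsilon^{-3/2}$ for $p$ in [1] are never attained. In each data class of [1], and for every geometry, the sharp rates are $\varepsilon^{-1/2}$ and $\varepsilon^{-1}$. They are attained by *all* data that equal $(x,0)$ or $(0,x^2)$ near the contact, with one exception: the pressure for $(x,0)$ when $\kappa+3\kappa_1=0$.

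**Theorem 2 (two particles).** *Let $m=2$ and $D=\widetilde D\setminus\overline{K'}$, where $K'$ is simply connected and $\overline{K\cup K'}\subset\widetilde D$. Let both $K'$ and $K_\varepsilon$ be force-free and torque-free rigid particles, and prescribe φ on $\partial\widetilde D$. Then (a), (b), (c) and (e) hold with $\lambda_1=\lambda_3=0$ and with a linear map $\varphi\mapsto(\lambda_2,\lambda_4)$ that is onto $\mathbb R^2$.*

So the rates of [6, Theorem 1.1] are attained for every such pair of smooth shapes, symmetric or not, and for all data outside a hyperplane.

**Theorem 3 (degenerate contact).** *Let $m\ge4$ and let the problem be locally $C^\infty$. Put $k=3$ if $h'''(0)=0$, and $k=4$ otherwise. Then*
$$\|\nabla u\|_{L^\infty(\Omega_\varepsilon)}\le C\varepsilon^{\frac km-2},\qquad \|p\|_{L^\infty(\Omega_\varepsilon)}\le C\varepsilon^{\frac{k+1}m-3}.$$
*For all φ outside a hyperplane, $\|\nabla u\|_\infty$ and $\operatorname{osc}p$ are bounded below by positive multiples of these powers.*

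The rate therefore depends on whether the curvature of the wall is stationary at the contact point.

**Theorem 4 (rough data).** *Let $m=2$ and assume only $\varphi\in C^{1,\alpha}$. Then in $N_R$*
$$|\nabla u|\le C\delta_0^{-1+\alpha/2},\qquad |p|\le C\delta_0^{-(3-\alpha)/2}.$$
*For $\varphi=(0,x|x|^\alpha)$ we have $\|\nabla u\|_\infty\ge c\,\varepsilon^{-1+\alpha/2}$.*

**Method.** The stream function of a rigid motion has four parameters. The fourth is an additive constant, which measures the flux through the gap. Once all four are fixed, the stream function solves a clamped plate problem, in which disturbances decay exponentially along the gap. The four parameters then solve an almost diagonal linear system.

Several ingredients have a history. The gap flux is used as an unknown in [9]. The cubic lubrication profile is classical and is used in [10]. Higher-order corrections to it appear in [11]. Lemma 1 below is a form of Saint-Venant's principle. The only results used without proof are standard elliptic estimates [12, 13].

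## 2. Reduction to four constants

Write $\nabla^\perp\psi=(\psi_y,-\psi_x)$. The rigid motions are the fields $\nabla^\perp P$ with
$$P\in\mathcal P=\operatorname{span}\{1,\ x,\ y,\ x^2+y^2\}.$$
Adding a rigid motion to φ adds it to $u$ and leaves $p$ unchanged.

Solving the Stokes system in $D$ extends φ to a field $\nabla^\perp\Psi\in C^{1,\alpha}(\overline D)$, where we take $\Psi(0)=0$. If $D$ has holes, Ψ may be multivalued. We then fix a branch near $\overline K$. Elsewhere only derivatives and single-valued differences are used.

Let Γ be the component of $\partial D$ containing 0. Define
$$X_\varepsilon=\{\chi\in H^2(\Omega_\varepsilon):\ \nabla\chi=0\text{ on }\partial\Omega_\varepsilon,\ \ \chi=0\text{ on }\Gamma\cup\partial K_\varepsilon\},$$
$$E(\psi,\chi)=2\int_{\Omega_\varepsilon}e(\nabla^\perp\psi):e(\nabla^\perp\chi)=\int_{\Omega_\varepsilon}(\psi_{yy}-\psi_{xx})(\chi_{yy}-\chi_{xx})+4\psi_{xy}\chi_{xy}.$$
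For $\chi\in X_\varepsilon$ we have $\nabla\chi\in H^1_0$, so $\int\psi_{xy}\chi_{xy}=\int\psi_{xx}\chi_{yy}=\int\psi_{yy}\chi_{xx}$. Hence
$$E(\psi,\chi)=\int\nabla^2\psi:\nabla^2\chi=\int\psi_{xx}\chi_{xx}+(2\psi_{xx}+\psi_{yy})\chi_{yy}\qquad(\chi\in X_\varepsilon).\tag{2.1}$$

Call ψ *admissible* for the pair $(\varphi,P)$ if $\psi-\Psi\in H^2(\Omega_\varepsilon)$ and
$$\nabla\psi=\nabla\Psi\text{ on }\partial D,\qquad\psi=\Psi\text{ on }\Gamma,\qquad(\psi,\nabla\psi)=(P,\nabla P)\text{ on }\partial K_\varepsilon.$$
The admissible functions form a translate of $X_\varepsilon$. Let $\psi[\varphi,P]$ be the one that minimizes $E$. It is linear in $(\varphi,P)$, $E$-orthogonal to $X_\varepsilon$, and biharmonic.

The solution of (1.1) minimizes $\int|e(u)|^2$ among divergence-free fields that have trace φ and are rigid in $K_\varepsilon$. These fields are exactly the $\nabla^\perp\psi$ with ψ admissible for some $P$. Therefore
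$$u=\nabla^\perp\psi,\qquad\psi=\psi[\varphi,P],\qquad E(\psi,\psi[0,Q])=0\quad\text{for all }Q\in\mathcal P.\tag{2.2}$$

For admissible ψ, let $f_0,g_0$ be the values of $\psi,\psi_y$ on the lower graph $t=0$. Let $f_1,g_1$ be their values on the upper graph $t=1$. Thus
$$f_0(0)=0,\qquad f_0'=h'\varphi_1-\varphi_2,\qquad g_0=\varphi_1.$$
Put
$$A=\delta(g_1-g_0),\qquad B=f_1-f_0-\tfrac\delta2(g_0+g_1).$$
For $\varphi=0$ and $P=1,\ x,\ y,\ x^2+y^2$ respectively,
$$(A,B)=(0,1),\quad(0,x),\quad(\delta,\ h+\tfrac\delta2),\quad\big(2\delta(h+\delta),\ x^2+h(h+\delta)\big).\tag{2.3}$$
Integration by parts across the gap gives $B=-\int(y-h-\frac\delta2)\psi_{yy}\,dy$. So
$$\sup_y|\psi_{yy}(x,y)|\ge4|B(x)|/\delta(x)^2.\tag{2.4}$$

## 3. Estimates in the gap

Let $\ell=\varepsilon^{1/m}$. Define $\rho=\ell+|x|$ in $N_{2R}$ and $\rho=\ell+2R$ elsewhere. Then $\delta\asymp\rho^m$ in $N_{2R}$.

A *cell* is a set $\Omega_\varepsilon\cap\{|z-z_0|<r\}$ with $z_0\in\Omega_\varepsilon$ and $r=c\rho(z_0)^m$. We fix $c$ so small that each cell touches at most one boundary arc. After rescaling to $r=1$, these arcs are uniformly $C^3$. For $s\in\mathbb R$ put
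$$\|G\|_s=\sup_{\text{cells}}\ \rho(z_0)^{-s}\big(\sup|G|+r^\alpha[G]_{C^\alpha}\big).$$

We use the local Schauder estimate for the Stokes system [12]. Suppose that $\Delta v-\nabla q=\operatorname{div}F$ and $\operatorname{div}v=0$ in a cell, and that $v=0$ on the part of its boundary lying in $\partial\Omega_\varepsilon$. Then on the concentric half cell
$$\sup|\nabla v|+r^\alpha[\nabla v]_{C^\alpha}+\operatorname{osc}q\le C\big(r^{-1}\|\nabla v\|_{L^2}+\sup|F|+r^\alpha[F]_{C^\alpha}\big),\tag{3.1}$$
where the norms on the right are over the whole cell.

The case $v=0$ has two consequences. First, suppose $\nabla q=\operatorname{div}F$ in $N_R$. Summing oscillations along a chain of cells gives
$$|q(x,y)-q(\pm R/2,y')|\le C\|F\|_s\int_{|x|}^R\rho^{s-m}dx'\qquad(0\le\pm x\le R/2).\tag{3.2}$$
Second, $\Omega_\varepsilon\setminus N_{R/2}$ is connected, since one can go around the particle. It is covered by boundedly many half cells. As $\nabla p=\operatorname{div}\nabla u$, we get
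$$|p|\le C_s\|\nabla u\|_s\quad\text{on }\Omega_\varepsilon\setminus N_{R/2}.\tag{3.3}$$

**Lemma 1.** *Let $w\in X_\varepsilon$ satisfy $\int(\nabla^2w+G):\nabla^2\chi=0$ for all $\chi\in X_\varepsilon$. Then $\|\nabla^2w\|_s\le C_s\|G\|_s$ for every $s\in\mathbb R$.*

*Proof.* Glue the ends of $[-2R,2R]$ to form a circle, with length element $dx/\delta$. Map $N_{2R}$ to this circle by $x$, and map the rest of $\Omega_\varepsilon$ to the glued point.

Fix $z_0\in\Omega_\varepsilon$ and put $\rho_0=\rho(z_0)$. Choose $\tau\ge0$ on the circle that differs by at most $C$ from the distance to the image of $z_0$. We can take τ constant near the glued point, with its first two arclength derivatives bounded by $C$. Regard τ as a function on $\Omega_\varepsilon$.

For $0<\mu<1$, the function $\chi=e^{-\mu\tau}w$ lies in $X_\varepsilon$, and
$$|\nabla^2\chi-e^{-\mu\tau}\nabla^2w|\le C\mu e^{-\mu\tau}\big(\delta^{-1}|\nabla w|+\delta^{-2}|w|\big)\mathbf 1_{N_{2R}}.$$
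Both $w$ and $\nabla w$ vanish at the ends of each vertical segment of $N_{2R}$. On such a segment Poincaré's inequality gives
$$\int(\delta^{-2}|\nabla w|^2+\delta^{-4}w^2)\,dy\le C\int|\nabla^2w|^2dy.$$
Testing with χ, for a small fixed μ, we obtain
$$\int e^{-\mu\tau}|\nabla^2w|^2\le C\int e^{-\mu\tau}|G|^2.$$

Since $\delta\le C\rho^2$, the function $1/\rho$ is uniformly Lipschitz on the circle. Since also $\rho\le C$, it follows that $\rho/\rho_0+\rho_0/\rho\le C(1+\tau)$. The area element $\delta\,dx$ is comparable to $\rho^{2m}$ times the length element. Outside $N_{2R}$ we have $\rho\asymp1$. Hence
$$\int e^{-\mu\tau}|G|^2\le C\rho_0^{2s+2m}\|G\|_s^2.$$

On the cell centred at $z_0$ we have $\tau\le C$, so $r^{-1}\|\nabla^2w\|_{L^2}\le C\rho_0^s\|G\|_s$ there. In that cell, $v=\nabla^\perp w$ solves a Stokes system in which $F$ has the entries of $G$, up to sign and order. Now apply (3.1). ∎

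Say that an ε-dependent pair $(\varphi,P)$ has *order $k$* if $\|\varphi\|_{C^{1,\alpha}}$ and the coefficients of $P$ are bounded, and each $f\in\{f_0,\ \delta g_0,\ A,\ B\}$ satisfies
$$|f^{(i)}|\le C\rho^{k-i}\quad\text{on }[-2R,2R],\qquad 0\le i\le3.$$

The cubic in $y$ with Cauchy data $f_0,g_0,f_1,g_1$ is
$$H^{\rm in}=f_0+\delta g_0t+\tfrac12At^2+B(3t^2-2t^3).$$
To extend it, fix a smooth ζ on $\overline D\setminus\{0\}$ that equals 1 near $\overline K\setminus\{0\}$, vanishes near $\partial D\setminus\{0\}$, and is supported close to $\overline K$. Fix a cutoff $\theta(x)$ supported in $(-2R,2R)$ and equal to 1 on $[-R,R]$. Put $\theta_j(x)=\theta(2^jx)$. These cutoffs are taken to be zero outside $N_{2R}$. Then
$$H=\theta H^{\rm in}+(1-\theta)\big(\Psi+\zeta(P-\Psi)\big)\tag{3.4}$$
is admissible for $(\varphi,P)$.

**Lemma 2.** *Let $(\varphi,P)$ have order $k$, and write $\psi=\psi[\varphi,P]=H+w$.*

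*(i) We have $\|\nabla^2w\|_{k+2-2m}+\|\nabla^2\psi\|_{k-2m}\le C$. In $N_R$,*
$$\psi_{yy}=\frac{A+6B(1-2t)}{\delta^2}+O(\rho^{k+2-2m}),\quad\psi_{xy}=O(\rho^{k+1-2m}),\quad\psi_{xx}=O(\rho^{k+2-2m}).$$

*(ii) If $\tilde\psi$ comes from a second pair, of order $\tilde k$, then*
$$E(\psi,\tilde\psi)=\int_{-R}^R\frac{A\tilde A+12B\tilde B}{\delta^3}\,dx+O\Big(1+\int_{-R}^R\rho^{k+\tilde k+2-3m}dx\Big).$$

*(iii) If $\nabla^\perp\psi$ solves (1.1), then for $0\le\pm x<R$*
$$p=-12\int_{\pm R}^x\frac B{\delta^3}\,dx'+O\Big(1+\rho^{k+1-2m}+\int_{|x|}^R\rho^{k+2-3m}dx'\Big).$$

*Proof.* For $i\le3$ we have $|\delta^{(i)}|\le C\rho^{m-i}$. Also $|h'|\le C\rho$, $|h''|+|h'''|\le C$, and $1/\rho\le C\rho/\delta$. Leibniz' rule therefore gives, for $i+j\le3$,
$$|\partial_x^i\partial_y^jt|\le C\rho^i\delta^{-i-j},\qquad|\partial_x^i\partial_y^jH^{\rm in}|\le C\rho^{k+i}\delta^{-i-j}.\tag{3.5}$$

In $N_R$, the function $H_{yy}=\delta^{-2}(A+6B(1-2t))$ is affine in $y$. So $\int\theta_1H_{yy}\chi_{yy}=0$ for $\chi\in X_\varepsilon$. By (2.1), $w$ satisfies the hypothesis of Lemma 1 with
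$$G=\operatorname{diag}\big(H_{xx},\ 2H_{xx}+(1-\theta_1)H_{yy}\big).\tag{3.6}$$
Outside $N_{R/2}$, $\nabla^2H$ is bounded in $C^\alpha$. Together with (3.5), this gives $\|G\|_{k+2-2m}\le C$. Part (i) follows.

Part (ii) follows from (i), because $\int_0^1(1-2t)\,dt=0$ and $\int_0^1(1-2t)^2dt=\frac13$.

For (iii), put $\bar p=-12\int_{\pm R}^xB\delta^{-3}dx'-H_{xy}$. Since $H_{yyy}=-12B\delta^{-3}$, in $N_R$ we have
$$\nabla(p-\bar p)=\Delta\nabla^\perp w+(2\partial_yH_{xx},\,-\partial_xH_{xx}).$$
The right side is $\operatorname{div}F$ with $\|F\|_{k+2-2m}\le C$. Apply (3.2) and (3.3). ∎

## 4. Proof of Theorem 1

Here $m=2$, $\ell=\sqrt\varepsilon$ and $\kappa_0=\kappa_1-\kappa$. Give $x$ weight 1 and ε weight 2. A polynomial in $(x,\varepsilon)$ that is homogeneous of odd weight is odd in $x$.

### 4.1 Five basic functions

Subtract from φ the rigid motion $\varphi(0)+\varphi_2'(0)(-y,x)$. This changes $\nabla u$ by a constant matrix. It does not change $p$, $\varphi_2''(0)$, or $a:=\varphi_1'(0)$. Now $\varphi(0)=0$ and $\varphi_2'(0)=0$, so
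$$g_0=ax+O(x^2),\qquad f_0=\tfrac16\big(4\kappa a-\varphi_2''(0)\big)x^3+O(x^4).$$
With $\beta=\kappa_0^2\lambda_3/6$, the pair $(\varphi,0)$ has $B=\beta x^3-\frac a2\varepsilon x+O(\rho^4)$.

Define $\psi_j=\psi[0,P_j]$ for $j\le3$, and $\psi_4=\psi[\varphi,P_4]$, using the following table.

| $j$ | $P_j$ | $k_j$ | $\hat A_j$ | $\hat B_j$ |
|---|---|---|---|---|
| 0 | $1$ | 0 | $0$ | $1$ |
| 1 | $x$ | 1 | $0$ | $x$ |
| 2 | $x^2+y^2-\frac{\varepsilon}{3\kappa_0}$ | 2 | $0$ | $x^2-\frac{\varepsilon}{3\kappa_0}$ |
| 3 | $y-\frac{\kappa+\kappa_1}2(x^2+y^2)-\frac\varepsilon2$ | 2 | $\delta_0$ | $0$ |
| 4 | $(\frac a2-\frac{3\beta}{\kappa_0})\varepsilon x$ | 3 | $-ax\delta_0$ | $\beta(x^3-\frac{3\varepsilon x}{\kappa_0})$ |

By (2.3), the $j$-th pair has order $k_j$, and
$$A_j-\hat A_j,\ B_j-\hat B_j=O(\rho^{k_j+1}),\qquad\partial_\varepsilon(A_j-\hat A_j),\ \partial_\varepsilon(B_j-\hat B_j)=O(\rho^{k_j-1}).\tag{4.1}$$
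Also, $\delta-\delta_0=O(|x|^3)$ is independent of ε. Direct differentiation gives
$$-\frac{12\hat B_2}{\delta_0^3}=\frac4{\kappa_0}\Big(\frac x{\delta_0^2}\Big)',\qquad-\frac{12\hat B_4}{\delta_0^3}=\lambda_3\Big(\frac{\kappa_0x^2-\varepsilon}{\delta_0^2}\Big)'=-\lambda_3\Big(\frac x{\delta_0}\Big)''.\tag{4.2}$$

### 4.2 The energy matrix

Put $E_{ij}=E(\psi_i,\psi_j)$ and
$$I_{ij}=\frac{A_iA_j+12B_iB_j}{\delta^3},\qquad\hat I_{ij}=\frac{\hat A_i\hat A_j+12\hat B_i\hat B_j}{\delta_0^3}.$$

Suppose $k_i+k_j\le4$. If $i\ne j$, then $\int_{\mathbb R}\hat I_{ij}=0$. For $(i,j)=(0,2)$ and $(1,4)$ this follows from (4.2). In the remaining cases the integrand is odd or zero. On the diagonal, scaling gives $\int_{\mathbb R}\hat I_{ii}=\gamma_i\ell^{2k_i-5}$ with constants $\gamma_i>0$. In particular, $\gamma_2=4\pi\kappa_0^{-5/2}$ and $\gamma_3=\pi\kappa_0^{-1/2}$. We claim that
$$E_{ij}=\ell^{k_i+k_j-5}\big(\gamma_i\mathbf 1_{i=j}+O(\ell\Lambda)\big)\qquad(k_i+k_j\le4).\tag{4.3}$$

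The integral of $\hat I_{ij}$ over $|x|>R$ is $O(1)$. By (4.1), $|I_{ij}-\hat I_{ij}|\le C\rho^{k_i+k_j-5}$. So Lemma 2(ii) gives (4.3) with $\Lambda=1$ when $k_i+k_j\le3$, and with $\Lambda=|\log\varepsilon|$ when $k_i+k_j=4$.

If $k_i+k_j=4$ and the problem is locally $C^4$, expand $A$, $B$ and δ by one more weight. This gives
$$I_{ij}-\hat I_{ij}=Q(x,\varepsilon)\,\delta_0^{-4}+O(1),$$
where $Q$ is a homogeneous polynomial of weight 7. The first term is odd in $x$ and integrates to zero. This removes the logarithm and proves (4.3).

The entries $E_{24}$ and $E_{34}$ depend on the whole domain. Write $\psi_j=H_j+w_j$ as in Lemma 2, and extend $w_j$ by zero to $K_\varepsilon$.

**Lemma 3.** *For $j=2,3,4$, the functions $w_j$ have limits $w_j^0$ as $\varepsilon\to0$, and $\|\nabla^2(w_j-w_j^0)\|_{L^2(D)}\le C\ell$. For $i=2,3$ there are linear functionals $F_i$ of φ, independent of ε, such that*
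$$E_{i4}=-F_i+O(\ell).$$

*Proof.* It suffices to show that each quantity changes by at most $C\ell$ when ε is replaced by any $\varepsilon'\in[\varepsilon/2,\varepsilon]$. Summing over dyadic scales then gives the lemma.

*Step 1: the functions $w_j$.* Let $w,w'$ be $w_j$ at the parameters $\varepsilon,\varepsilon'$, and let $G,G'$ be the corresponding matrices (3.6). Since $\partial_\varepsilon t=-t/\delta$, the explicit formulas show that $\partial_\varepsilon H_j^{\rm in}$ satisfies (3.5) with $k=k_j-2$. Hence $|G-G'|\le C\varepsilon\rho^{-2}$ on $\Omega_\varepsilon\cap\Omega_{\varepsilon'}$, and
$$\|G-G'\|_{L^2(\Omega_\varepsilon\cap\Omega_{\varepsilon'})}\le C\varepsilon^{3/4}.$$

Choose η equal to 0 within distance $2\varepsilon$ of $K$ and equal to 1 beyond distance $3\varepsilon$, with $|\nabla^l\eta|\le C\varepsilon^{-l}$. By Lemma 2(i), $|\nabla^2w|\le C$. As $w$ vanishes on $K_\varepsilon$, we have $|w|\le C\varepsilon^2$ and $|\nabla w|\le C\varepsilon$ where $\eta\neq1$. The same holds for $w'$. Therefore $\nabla^2((1-\eta)(w-w'))$ is bounded and is supported in a set of area $O(\varepsilon)$. Its $L^2$ norm is $O(\ell)$.

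The function $\chi=\eta(w-w')$ is a test function for both problems. Thus
$$\int\nabla^2(w-w'):\nabla^2\chi=-\int(G-G'):\nabla^2\chi.$$
This gives $\|\nabla^2\chi\|_{L^2}\le C\ell$, and so $\|\nabla^2(w-w')\|_{L^2}\le C\ell$.

*Step 2: the energies.* Orthogonality to $X_\varepsilon$ gives
$$E_{i4}=E(H_i,H_4)-E(w_i,w_4).$$
Step 1 handles the last term. Outside $N_R$, the integrand of $E(H_i,H_4)$ is bounded and changes by $O(\varepsilon)$, and the domain changes by area $O(\varepsilon)$.

In $N_R$ the integrand is $H_{i,yy}H_{4,yy}+T$, where $|T|\le C\rho^{-1}$ and $|\partial_\varepsilon T|\le C\rho^{-3}$. Including the term from the moving upper boundary,
$$\Big|\frac d{d\varepsilon}\int_{N_R}T\Big|\le C\int_{-R}^R\rho^{-1}dx\le C/\ell.$$
Since $\hat I_{i4}$ is odd,
$$\int_{N_R}H_{i,yy}H_{4,yy}=\int_{-R}^R(I_{i4}-\hat I_{i4})\,dx.$$
By (4.1), $|\partial_\varepsilon(I_{i4}-\hat I_{i4})|\le C\rho^{-2}$. So this integral also has ε-derivative $O(1/\ell)$. The total change is $O(\varepsilon/\ell)=O(\ell)$. ∎

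### 4.3 Proof of (a), (b) and (c)

Write the solution as
$$\psi=\psi_4+\sum_{j\le3}\ell^{3-k_j}\xi_j\psi_j.$$
By (2.2) and (4.3),
$$\sum_{j\le3}\big(\gamma_i\mathbf 1_{i=j}+O(\ell\Lambda)\big)\xi_j=-\ell^{2-k_i}E_{i4},\qquad i=0,\dots,3.\tag{4.4}$$
For $i=0,1$ the right side is $O(\ell\Lambda)$, by (4.3). For $i=2,3$ it is $F_i+O(\ell)$, by Lemma 3. Hence
$$\xi_0,\xi_1=O(\ell\Lambda),\qquad\xi_i=F_i/\gamma_i+O(\ell\Lambda)\quad(i=2,3).$$
Define
$$\lambda_2=\frac{F_3}{\gamma_3},\qquad\lambda_4=\frac{4F_2}{\kappa_0\gamma_2}.$$

Since $\ell\le\rho$ and the $\xi_j$ are bounded, the pair defining ψ has order 3. Lemma 2 and (3.3) give (a), and they show that $\psi_{xy}$ and $\psi_{xx}$ are bounded. By (4.1) and (4.2),
$$A\delta^{-2}=S+O(\Lambda),\qquad-12B\delta^{-3}=\Pi'+O(\Lambda\rho^{-2}).$$
Inserting these into Lemma 2(i) and (iii) gives (b).

The substitution $x=\ell X$ in (b) gives the limits in (c). The first limit vanishes only if $S\equiv0$ and $\Pi'\equiv0$, that is, only if $\lambda=0$. In that case (b) gives $\nabla u=O(\Lambda)$.

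### 4.4 Proof of (d)

Let $U$ be a small disc centred on the given arc, with $\overline U\cap\overline K=\emptyset$. For $\Psi_0\in C_c^\infty(U)$ take $\varphi=\nabla^\perp\Psi_0$. Then $\lambda_1=\lambda_3=0$, $P_4=0$, and $\psi_4-\Psi_0\in X_\varepsilon$. So $E_{i4}=E(\psi_i,\Psi_0)$.

By Lemma 3, $\psi_2$ and $\psi_3$ converge to biharmonic functions $\psi_2^0,\psi_3^0$ on the connected set $\Omega_0=D\setminus\overline K$. Thus
$$F_i=-E(\psi_i^0,\Psi_0).$$
Because $\nabla^2w_i$ is uniformly bounded, the boundary conditions pass to the limit. That is, $\nabla\psi_i^0=0$ on $\partial D\setminus\{0\}$, and $\nabla\psi_i^0=\nabla P_i$ on $\partial K\setminus\{0\}$.

Suppose that $(F_2,F_3)$ does not map these data onto $\mathbb R^2$. Then some nontrivial combination $\psi^*=b_2\psi_2^0+b_3\psi_3^0$ satisfies $E(\psi^*,\Psi_0)=0$ for all $\Psi_0\in C_c^\infty(U)$. Extend $\psi^*$ to $U\setminus D$ by its constant boundary value. The extension lies in $H^2(U)$ and is weakly biharmonic, hence analytic. It is constant on an open set, so it is constant in $U$.

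By analyticity, $\psi^*$ is then constant in $\Omega_0$. It follows that $b_2\nabla P_2+b_3\nabla P_3$ vanishes on $\partial K$. This is impossible, since a nonzero rigid motion vanishes at no more than one point.

Finally, the data $(x,-y)$ and $(0,x^2)$ give linearly independent values of $(\lambda_1,\lambda_3)$. So λ is onto $\mathbb R^4$.

### 4.5 Proof of (e)

Let $\mathcal S^k$ be the class of polynomials in $t$, of bounded degree, whose coefficients $c(x)$ satisfy $|c^{(i)}|\le C_i\rho^{k-i}$ for all $i$. Then $\partial_x$ maps $\mathcal S^k$ to $\mathcal S^{k-1}$, and $\partial_y$ maps it to $\mathcal S^{k-2}$. So $L=\Delta^2-\partial_y^4$ maps $\mathcal S^k$ to $\mathcal S^{k-6}$.

Let $H$ be the function (3.4) for the solution ψ, and put $Z_0=H^{\rm in}\in\mathcal S^3$. Define $Z_{j+1}$ by
$$\partial_y^4Z_{j+1}=-LZ_j,\qquad Z_{j+1}=\partial_yZ_{j+1}=0\ \text{ at }t=0,1.$$
Since $\partial_y^4=\delta^{-4}\partial_t^4$, we have $Z_j\in\mathcal S^{3+2j}$. Moreover,
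$$\Delta^2(Z_0+\dots+Z_J)=LZ_J\in\mathcal S^{2J-3}.$$

Put $\tilde H=H+\theta_1(Z_1+\dots+Z_J)$ and $W=\psi-\tilde H\in X_\varepsilon$. The derivatives of $\theta_2$ are supported where $\rho\asymp1$. So we can write $\Delta^2(\theta_2\tilde H)=Y_{yy}$ with $Y\in\mathcal S^{2J+1}$ supported in $N_{R/2}$. Integrating by parts shows that $W$ satisfies the hypothesis of Lemma 1 with
$$G=\operatorname{diag}(0,Y)+\nabla^2\big((1-\theta_2)\tilde H\big).$$
Hence $|\nabla^2W|\le C\rho^{2J+1}$.

In $N_{R/4}$ we have $\Delta^2W=-LZ_J$. The higher-order local estimates for the clamped biharmonic problem [13], applied on cells, give $|\nabla^lW|\le C\rho^{2J+5-2l}$ in $N_{R/8}$. Taking $J\ge i+j\ge2$, we obtain
$$|\partial_x^i\partial_y^j(\psi-H)|\le C\rho^{5-i-2j},\qquad|\partial_x^i\partial_y^j\psi|\le C\rho^{3-i-2j}.\tag{4.5}$$
In $N_R\setminus N_{R/8}$ these bounds follow from ordinary local regularity.

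Since $\Delta^2\psi=0$, every derivative of ψ of order $n+2$ is a combination of derivatives of that order with $j\le3$. So (4.5) bounds it by $C\rho^{-n-2}$. With $\nabla p=\Delta u$, this gives the upper bounds in (e).

Next, $p_x=\psi_{yyy}+\psi_{xxy}$. By (4.5), both $\partial_x^np$ and $\partial_x^{n-1}\psi_{yyy}$ equal $\partial_x^{n-1}(-12B\delta^{-3})+O(\rho^{-n})$. By Taylor's theorem and §4.3 with $\Lambda=1$, we have $-12B\delta^{-3}-\Pi'\in\mathcal S^{-2}$. This gives the asymptotics.

If $(\lambda_3,\lambda_4)\neq0$, then Π is not a polynomial, so $\Pi^{(n)}\not\equiv0$. Scaling then gives the lower bound. ∎

## 5. Proof of Theorem 2

Given data $g$ on $\partial\widetilde D$, extend them by zero to $\Gamma=\partial K'$. Let $u[g]$ be the solution of (1.1) in $D$, and put
$$\mathcal E_\varepsilon(g,\tilde g)=2\int e(u[g]):e(u[\tilde g]).$$
By the variational principle, the two-particle flow is $r_\varepsilon+u[\varphi-r_\varepsilon]$. Here $r_\varepsilon$ minimizes $\mathcal E_\varepsilon(\varphi-r,\varphi-r)$ over rigid motions $r$.

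**Asymptotics.** For such $g$ we have $P_4=0$, and $H_4=0$ in $N_R$. The proof of Lemma 3 shows that $E_{44}=E(H_4,H_4)-E(w_4,w_4)$ converges with error $O(\ell)$. By §4.3,
$$\mathcal E_\varepsilon(g,g)=E_{44}+\sum_{j\le3}\ell^{3-k_j}\xi_jE_{j4}=E_{44}+O(\ell).$$
By polarization, $\mathcal E_\varepsilon=\mathcal E_0+O(\ell)$ for a bilinear form $\mathcal E_0$.

Let $r$ be rigid, and extend $u[r]$ by zero to $K'$. Then $u[r]-r\in H_0^1(\widetilde D)$, and it equals $-r$ on $K'$. Korn's inequality gives $\|r\|_{L^2(K')}^2\le C\mathcal E_\varepsilon(r,r)$. So $\mathcal E_0$ is positive definite on rigid motions. Hence $r_\varepsilon=r_0(\varphi)+O(\ell)$, where $r_0$ is the $\mathcal E_0$-orthogonal projection onto rigid motions.

Apply Theorem 1 to the bounded family $\varphi-r_\varepsilon$. A change of size $O(\ell)$ in λ is absorbed by the remainders. So (a), (b), (c) and (e) hold with the coefficients $\lambda_j(\varphi-r_0(\varphi))$.

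**Surjectivity.** Suppose that a nontrivial combination $\lambda^*$ of $\lambda_2,\lambda_4$ vanishes on every $\varphi-r_0(\varphi)$. Choose a rigid $r^*$ with $\lambda^*(r)=\mathcal E_0(r,r^*)$ for all rigid $r$. Then $\lambda^*(\varphi)=\mathcal E_0(\varphi,r^*)$ for all φ.

Take $\varphi=\nabla^\perp\Psi_0$ as in §4.4, with $U$ centred on $\partial\widetilde D$. Then $\lambda^*(\varphi)=E(\psi^*,\Psi_0)$ for a nontrivial combination $\psi^*$ of $\psi_2^0,\psi_3^0$. Also $\mathcal E_0(\varphi,r^*)=E(\psi^{**},\Psi_0)$, where $\psi^{**}=\lim\psi[r^*,0]$.

On $\partial\widetilde D\cap U$, the function $\psi^*-\psi^{**}$ has the Cauchy data of some $Q\in\mathcal P$. Since $E(Q,\cdot)=0$, the argument of §4.4 shows that $\psi^*-\psi^{**}-Q$ is constant in $\Omega_0$. Its boundary values on Γ force $\nabla Q=0$. Then $\nabla\psi^*=0$ on $\partial K\setminus\{0\}$, which is the same contradiction as before. ∎

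## 6. Proof of Theorem 3

Now ε has weight $m$. Use the basis
$$P_0=1,\quad P_1=x,\quad P_2=x^2+y^2,\quad P_3=y-\kappa(x^2+y^2).$$
The traces of $P_0,P_1,P_2$ on the wall vanish at 0 to orders exactly 0, 1 and 2. The trace of $P_3$ is
$$\omega(x)=\tfrac16h'''(0)x^3+O(x^4).$$
So, after subtracting from Ψ a unique element of $\operatorname{span}\{P_0,\dots,P_{k-1}\}$, we may assume $f_0=O(x^k)$.

Put $\psi_j=\psi[0,P_j]$ for $j\le3$, and $\psi_4=\psi[\varphi,0]$. By (2.3),
$$A_3=\delta\big(1-2\kappa(h+\delta)\big),\qquad B_3=\omega+\delta(\tfrac12-\kappa h).$$
The five pairs have orders
$$k_0=0,\quad k_1=1,\quad k_2=2,\quad k_3=\min(m,\operatorname{ord}_0\omega),\quad k_4=k.$$
All of these are at most $m$.

Let $\hat A_j,\hat B_j$ be the Taylor terms of $A_j,B_j$ of weight $k_j$. The remainders are $O(\rho^{k_j+1})$. Since $k_i+k_j+2-3m<0$, Lemma 2(ii) gives
$$E_{ij}=\ell^{k_i+k_j+1-3m}\big(\gamma_{ij}+O(\ell)\big),\qquad\gamma_{ij}=\int_{\mathbb R}\frac{\hat A_i\hat A_j+12\hat B_i\hat B_j}{\delta_0^3}\Big|_{\varepsilon=1}dx.$$

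For $j\le2$ we have $(\hat A_j,\hat B_j)=(0,x^j)$. If $k_3<m$, then $\hat B_3$ is a nonzero multiple of $x^{k_3}$, with $k_3\ge3$. If $k_3=m$, then $\hat A_3=\delta_0$. In both cases the four pairs are linearly independent, so the Gram matrix $(\gamma_{ij})_{i,j\le3}$ is invertible. By (2.2),
$$\psi=\psi_4+\sum_{j\le3}\ell^{k-k_j}\xi_j\psi_j,$$
where the $\xi_j$ converge as $\varepsilon\to0$.

**Upper bounds.** The pair defining $\ell^{m-k}\psi$ has order $m$. Lemma 2 and (3.3) give $|\nabla u|\le C\ell^{k-2m}$ and $|p|\le C\ell^{k+1-3m}$, as claimed. They also give, in $N_R$,
$$p=-12\int_{\pm R}^xB\delta^{-3}dx'+O(\ell^{k+3-3m}).\tag{6.1}$$

**Lower bounds.** The functions $\ell^{-k}B(\ell X)$ converge locally uniformly to a polynomial $B^*(X)$. None of $\hat B_0,\dots,\hat B_3$ contains the power $x^k$. So the coefficient of $X^k$ in $B^*$ equals the coefficient of $x^k$ in $\hat B_4$. This coefficient is a linear functional of φ, and it equals $-1$ for $\varphi=\nabla^\perp x^k$.

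Outside the kernel of this functional, $B^*\not\equiv0$. Then (2.4) gives $\|\nabla u\|_\infty\ge c\ell^{k-2m}$. Likewise, (6.1) on $0\le x\le\ell$ gives $\operatorname{osc}p\ge c\ell^{k+1-3m}$. ∎

## 7. Proof of Theorem 4

Subtract an element of $\mathcal P$ from $\Psi\in C^{2,\alpha}$ so that Ψ, $\nabla\Psi$ and $\Psi_{xx}$ vanish at 0. In $N_{2R}$ we have $|y|\le C\rho^2$. Hence $|\Psi|\le C\rho^{2+\alpha}$ and $|\nabla\Psi|\le C\rho$ there.

Let $\psi_4=\psi[\varphi,0]$. In (3.4), replace $H^{\rm in}$ by $(1-3t^2+2t^3)\Psi$. The resulting $H$ is admissible, and $\|\nabla^2H\|_{\alpha-2}\le C$. Lemma 1 with $G=\nabla^2H$ gives $\|\nabla^2\psi_4\|_{\alpha-2}\le C$.

Take $\psi_0,\dots,\psi_3$ from §4.1. Since $\alpha<1$,
$$|E_{i4}|\le C+C\int_{-R}^R\rho^{k_i+\alpha-4}dx\le C\ell^{k_i+\alpha-3}\qquad(i\le3).$$
The system (4.4) now gives
$$\psi=\psi_4+\sum_{j\le3}c_j\psi_j,\qquad|c_j|\le C\ell^{2+\alpha-k_j}.$$
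Since $\|\nabla^2\psi_j\|_{k_j-4}\le C$, it follows that $\|\nabla u\|_{\alpha-2}\le C$. Then (3.2) with $F=\nabla u$, together with (3.3), gives $|p|\le C\rho^{\alpha-3}$.

For $\varphi=(0,x|x|^\alpha)$ we have $g_0=0$ and $f_0=-|x|^{2+\alpha}/(2+\alpha)$. So for $|X|\le1$,
$$\ell^{-2-\alpha}B(\ell X)=\frac{|X|^{2+\alpha}}{2+\alpha}+Q_\varepsilon(X)+O(\ell),$$
where $Q_\varepsilon$ is a polynomial of degree at most 2. In $C[-1,1]$, the function $|X|^{2+\alpha}$ has positive distance from such polynomials. Hence $\sup_{|x|\le\ell}|B|\ge c\ell^{2+\alpha}$, and (2.4) gives $\|\nabla u\|_\infty\ge c\ell^{\alpha-2}$. ∎
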